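# Inferring Network Topology from a Single Variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods that infer a network from its dynamics usually require a record of every unit. Here we prove that one scalar variable of one unit suffices for networks of linearly coupled Rössler and Lorenz oscillators. For almost every initial state, an arbitrarily short record determines the smallest network that can produce it. This network consists of all units upstream of the measured one. Their number, types, links, weights, parameters and states are fixed up to explicit symmetries. The result holds for every directed weighted graph, including cyclic and symmetric graphs of identical units, under a mild condition on each unit. No driving is needed. For $N$ units, $N^2+6N+1$ samples suffice, at most one more than necessary, and the least-squares reconstruction is Hölder continuous in the measurement error.

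## 1 Background

In most networked systems only a few variables can be recorded. The links, the other units and even the size of the system remain hidden. A basic question is how much of this structure the recorded variables determine.

Shandilya and Timme [1] reconstructed networks from a single undriven trajectory. If the states of all units and their derivatives are known, the equations of motion are linear in the coupling strengths and can be solved by least squares. They demonstrated this numerically for Rössler and Lorenz networks. Later methods exploit sparsity [2] or dispense with a known model [3], but still record every unit. For complete records, identifiability reduces to linear independence of the interaction terms along the trajectory [4]. Boullé et al. [5] showed that this holds either almost always or never, and list partial observation as an open question.

Results for partial observation ask for something else in return. The number of hidden units can be estimated from many trajectories [6]. Linear networks can be identified when suitable inputs are available, but input–output data alone do not fix their structure [7]. Anantharaman et al. [8] identify nonlinear interactions by measuring only the sinks, provided that the graph is known and acyclic and that inputs or initial states can be chosen at every node. Observability theory recovers hidden states when the equations are known [9–12]. In particular, Joly [9] obtains observation results from one cell for generic vector fields, a class that need not contain any given model. Algebraic identifiability tests [13] treat one model at a time, at generic parameter values.

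Can one undriven variable reveal an unknown network of unknown size? Here we show that it does for both oscillator families studied in [1], with linear coupling, and for mixtures of the two. The $3N$ recorded variables are replaced by one, and uniqueness is proved for every topology.

## 2 Theory of Reconstruction from a Single Variable

Which networks can produce a given record? We consider $N$ units with states $X_i=(x_i,y_i,z_i)$ and inputs $u_i=\sum_jA_{ij}x_j$. Each unit is of Rössler type ($i\in R$),

$$\dot x_i=-y_i-z_i+u_i,\qquad \dot y_i=x_i+a_iy_i,\qquad \dot z_i=b_i+z_i(x_i-c_i),\tag{1}$$

or of Lorenz type ($i\in L$),

$$\dot x_i=y_i+u_i,\qquad \dot y_i=r_ix_i-\gamma_iy_i-x_iz_i,\qquad \dot z_i=x_iy_i-\beta_iz_i.\tag{2}$$

All parameters are real. A nonzero entry $A_{ij}$ with $i\ne j$ is a link $j\to i$. The diagonal of $A$ absorbs linear damping and the self-term of diffusive coupling (Section 3.1).

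We record $x_o(t)$ for $o$ in a nonempty set $\mathcal O$, which may be a single unit. All other units are *hidden*. Units without a directed path to $\mathcal O$ do not influence the record and can be discarded.

A network is *nondegenerate* if

$$b_i\ne0,\ \ a_i\ne A_{ii}\quad(i\in R),\qquad \beta_i\notin\{0,\ \gamma_i,\ -2A_{ii},\ -6A_{ii}-2\gamma_i\}\quad(i\in L).\tag{3}$$

This places no condition on the off-diagonal entries of $A$. A trajectory is *generic* if no nonzero polynomial in the $3N$ state variables vanishes along it.

Three operations leave the record unchanged, as substitution shows.

- *Relabelling* permutes the hidden units.
- *Reflection* of a hidden Lorenz unit $k$ reverses the signs of $x_k$, $y_k$ and the off-diagonal entries in row and column $k$ of $A$.
- A *shift* maps $(x_i,y_i,c_i)$ to $(x_i+e_i,\ y_i+(Ae)_i,\ c_i+e_i)$ for $i\in R$. Here $e\in\mathbb R^N$ vanishes on $L\cup\mathcal O$ and satisfies

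$$e_i+a_i(Ae)_i=0\quad(i\in R),\qquad (Ae)_i=0\quad(i\in L).\tag{4}$$

Shifts do not change $A$. They are trivial unless the matrix $(\delta_{ij}+a_iA_{ij})$, restricted to the hidden Rössler units, is singular.

**Theorem.** *Consider a nondegenerate network of $N$ units, each with a directed path to $\mathcal O$.*

1. *Lebesgue-almost every initial state gives a generic trajectory.*
2. *Fix a generic trajectory. Suppose that a second network of $N'$ units of the form (1), (2), with arbitrary types, parameters and initial state, produces the same $x_o(t)$, $o\in\mathcal O$, on some time interval. Then $N'\ge N$. If $N'=N$, the second network and its trajectory arise from the first by a relabelling, reflections and a shift.*

The restriction to the smallest size is unavoidable, because a hidden unit can be split into exactly synchronised copies. If the second network and its trajectory also satisfy the hypotheses, exchanging roles gives $N'=N$.

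The proof occupies the next four subsections. We write $D$ for the time derivative along the network equations, acting on functions of the state $X$. Unit indices are dropped where no confusion arises.

### 2.1 Almost every trajectory is generic

Can the dynamics be confined by an algebraic relation? For a single oscillator such relations have been classified using weighted degrees [14, 15]. We extend that approach to networks.

**Lemma 1.** *In a nondegenerate network, no nonconstant complex polynomial $P$ divides $DP$.*

*Proof.* Suppose $DP=hP$. Replacing $P$ by $P\bar P$, we may take $P$ and $h$ real. Give $(x,y,z)$ the weights $(1,2,2)$ in Lorenz units and $(1,1,2)$ in Rössler units. Then $D=D_1+D_0+\cdots$, where $D_k$ raises the degree by $k$ and

$$D_1=\Lambda+\sum_{j\in R}z_j(x_j\partial_{z_j}-\partial_{x_j}),\qquad \Lambda=\sum_{j\in L}\Lambda_j,\qquad \Lambda_j=y_j\partial_{x_j}-x_jz_j\partial_{y_j}+x_jy_j\partial_{z_j},$$

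$$D_0=\sum_ju_j\partial_{x_j}-\sum_{L}(\gamma y\partial_y+\beta z\partial_z)+\sum_{R}\big(-y\partial_x+(x+ay)\partial_y-cz\partial_z\big).$$

Hence $h=h_1+h_0$, with $h_0$ constant and $h_1$ a linear form in the variables of weight one. Let $P_n$ be the homogeneous part of $P$ of highest degree $n>0$. It satisfies $D_1P_n=h_1P_n$.

The field $\Lambda_j$ conserves $I=x^2-2z$ and $K=y^2+z^2$. In the open region

$$\mathcal U=\{x>0,\ I>2\sqrt K>0\}$$

its orbits are periodic, since $(y,z)$ rotates with angular velocity $x>0$. The scaling $(x,y,z)\mapsto(\lambda x,\lambda^2y,\lambda^2z)$ multiplies both the frequency and the mean of $x$ by $\lambda$.

*Step 1: the form of $h_1$.* Expand $P_n$ in the Rössler variables $z_j$, and let $z^\alpha Q$ be a nonzero term of lowest total degree in them. With $\alpha\cdot x=\sum_R\alpha_jx_j$, we obtain

$$\Lambda Q=(h_1-\alpha\cdot x)Q.$$

Follow the flow of $\Lambda$ from a point with $Q\ne0$ and all Lorenz units in $\mathcal U$. Since $Q$ is bounded in both time directions, $h_1-\alpha\cdot x$ has time average zero. We can independently vary the scale of each Lorenz unit and the frozen Rössler variables $x_j,y_j$. Therefore $h_1=\alpha\cdot x$.

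*Step 2: $\alpha=0$.* For this step only, change the Rössler weights to $(1,2,-1)$. The degree-raising part of $D$ is now

$$\delta+\sum_R(b_j+x_jz_j)\partial_{z_j},\qquad \delta=\Lambda-\sum_Ry_j\partial_{x_j}.$$

It multiplies the new highest part $\tilde P$ of $P$ by $\alpha\cdot x$. Let $z^\nu Q$ be a nonzero term of $\tilde P$ of highest total degree in the Rössler $z_j$. Then $\delta Q=((\alpha-\nu)\cdot x)Q$. As $\delta$ does not raise the degree in the Rössler $x_j$, it follows that $\nu=\alpha$ and $\delta Q=0$.

Suppose $\alpha_j>0$. The coefficient $Q_j$ of $z^\alpha/z_j$ in $\tilde P$ then obeys

$$\delta Q_j-x_jQ_j=-\alpha_jb_jQ.$$

Follow a real orbit of $\delta$ with $Q\neq0$, $y_j<0$ and all Lorenz units in $\mathcal U$. Along it $Q$ is constant, $Q_j$ grows at most polynomially, and $\phi(t)=\int_0^tx_j$ tends to $+\infty$ quadratically as $t\to\pm\infty$. Integrating

$$\frac d{dt}\big(e^{-\phi}Q_j\big)=-\alpha_jb_jQ\,e^{-\phi}$$

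over the real line gives $b_j=0$, contrary to (3). Thus $h_1=0$ and $D_1P_n=0$.

*Step 3: $P_n$ depends only on invariants of single units.* The Rössler part of $D_1$ conserves $y$ and $H=z+x^2/2$. It has the complex periodic orbits

$$x=2\kappa\tan(\kappa t+\mathrm i),\qquad z=-2\kappa^2/\cos^2(\kappa t+\mathrm i),\qquad y=\text{const},\qquad \kappa>0.$$

Their union, like $\mathcal U$, is Zariski dense in $\mathbb C^3$.

Choose one periodic orbit for each unit, with rationally independent frequencies. By Kronecker's theorem, $P_n$ is constant on their product. Each unit's part of $D_1$ therefore annihilates $P_n$ there. By rescaling and continuity this holds for all frequencies, and by Zariski density it holds identically.

We next find the kernel of each unit's field, together with a projection $\pi_j$ that annihilates its image.

For a Rössler unit, the field is $-z\partial_x$ in the coordinates $(x,y,H)$. Its kernel is $B_j=\mathbb C[y,H]$. Let $\pi_j$ be reduction modulo $z$. This map is $B_j$-linear with range $B_j\oplus B_jv_j$, where $v_j=x_j$, and $\pi_j(x^2)=2H$.

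For a Lorenz unit, put $B_j=\mathbb C[I,K]$. Then $\mathbb C[x,y,z]$ is a free $B_j[z]$-module with basis $1,x,y,xy$. For $q\in B_j[z]$ and $w=(I+2z)(K-z^2)$,

$$\Lambda_jq=xy\,q',\qquad \Lambda_j(xq)=y\big(q+(I+2z)q'\big),$$

$$\Lambda_j(yq)=x\big((K-z^2)q'-zq\big),\qquad \Lambda_j(xyq)=wq'+\tfrac12w'q,$$

where primes denote derivatives in $z$. Comparing leading coefficients shows that the kernel is $B_j$. For $q=z^k$ the last expression has leading term $-(2k+3)z^{k+2}$, so

$$B_j[z]=B_j\oplus B_jz\oplus\Lambda_j(xyB_j[z]).$$

Let $\pi_j$ project onto $B_j\oplus B_jv_j$, where $v_j=z_j$, annihilating the third summand and the components along $x$, $y$ and $xy$. Taking $q=1$ gives $\pi_j(z^2)=(K-Iz)/3$.

Consequently $P_n=F\in\bigotimes_jB_j$. The map $\pi=\bigotimes_j\pi_j$ is linear over this ring and annihilates the image of $D_1$.

*Step 4: the next order.* The terms of degree $n$ in $DP=hP$ give $D_1P_{n-1}+D_0F=h_0F$. Hence $\pi(D_0F)=h_0F$. For Rössler units,

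$$\pi D_0y_j=v_j+a_jy_j,\qquad \pi D_0H_j=2A_{jj}H_j-y_jv_j+\sum_{k\in R\setminus\{j\}}A_{jk}v_jv_k.$$

For Lorenz units,

$$\pi D_0I_j=2A_{jj}I_j+2(\beta_j+2A_{jj})v_j,\qquad \pi D_0K_j=-\tfrac23(\beta_j+2\gamma_j)K_j+\tfrac23(\beta_j-\gamma_j)I_jv_j.$$

The coefficients of $v_j$ and of $1$ yield $U_jF=0$ and $\sum_jE_jF=h_0F$, where

$$U_j=\partial_y-y\partial_H,\qquad E_j=ay\partial_y+2A_{jj}H\partial_H\qquad(j\in R),$$

$$U_j=2(\beta+2A_{jj})\partial_I+\tfrac23(\beta-\gamma)I\partial_K,\qquad E_j=2A_{jj}I\partial_I-\tfrac23(\beta+2\gamma)K\partial_K\qquad(j\in L).$$

It follows that $[U_j,E_j]F=0$ as well. The determinant of the two planar fields $U_j$ and $[U_j,E_j]$ is, respectively,

$$2(a-A_{jj})\,y\qquad\text{or}\qquad-\tfrac89(\beta+2A_{jj})(\beta-\gamma)(\beta+2\gamma+6A_{jj})\,I.$$

By (3) it is a nonzero polynomial. All partial derivatives of $F$ therefore vanish, contradicting $n>0$. ∎

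*Proof of part 1.* We use the standard Wronskian argument (cf. [16]). If $D(P/Q)=0$ for coprime $P,Q$, then $P$ divides $DP$ and $Q$ divides $DQ$. By Lemma 1, the only rational functions annihilated by $D$ are thus the constants.

Let $m_1,\dots,m_k$ be the monomials of ordinary degree at most $n$. They are linearly independent over these constants, so their Wronskian $W_n=\det(D^{l-1}m_j)$ is a nonzero polynomial. If a nonzero polynomial of degree at most $n$ vanishes along a trajectory, then $W_n(X(0))=0$. The union over $n$ of these zero sets has measure zero. ∎

### 2.2 Every hidden variable affects the record

Could signals from different hidden units cancel on their way to the sensor? We exclude this by following their singularities in complex time. Fefferman [17] used complex singularities in a similar spirit to identify feed-forward neural networks.

**Lemma 2.** *If every unit has a path to $\mathcal O$, then $3N$ of the polynomials $D^kx_o$, with $k\ge0$ and $o\in\mathcal O$, are algebraically independent.*

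*Proof.* It suffices to find one complex state at which their differentials have rank $3N$.

*Step 1: a layered limit.* Let the *layer* $d_i$ be the length of a shortest path from $i$ to $\mathcal O$. Every link $j\to i$ has $d_j\le d_i+1$. Substitute

$$X_i=(\varepsilon^{-1}\tilde x_i,\varepsilon^{-2}\tilde y_i,\varepsilon^{-2}\tilde z_i),\qquad t=\varepsilon\tilde t,$$

and write a variation of $\tilde X_i$ as $\varepsilon^{-d_i}\xi_i$. In the variational equation $A_{ij}$ acquires the factor $\varepsilon^{1+d_i-d_j}$, so all equations are polynomial in $\varepsilon$.

At $\varepsilon=0$, dropping tildes, each unit follows

$$(\dot x,\dot y,\dot z)=(-y-z,\ 0,\ xz)\quad(R),\qquad(\dot x,\dot y,\dot z)=(y,\ -xz,\ xy)\quad(L).\tag{5}$$

With $M_i$ the Jacobian of (5), the variations obey

$$\dot\xi_i=M_i(t)\,\xi_i+(1,0,0)^{T}\sum_{j:\,d_j=d_i+1}A_{ij}\,\xi_j^x.\tag{6}$$

We will find a solution of (5), regular at $t=0$, along which $\xi_o^x\equiv0$ for all $o\in\mathcal O$ forces $\xi\equiv0$. Finitely many derivatives of the $\xi_o^x$ at $t=0$ then have rank $3N$ as linear forms in $\xi(0)$. This rank persists for small $\varepsilon\ne0$, where the forms are the required differentials up to invertible rescalings.

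*Step 2: single units.* We take $X_i(t)=X^*(t-t_i)$, with

$$X^*=(-2\coth t,\ 0,\ -2/\sinh^2t)\quad(R),\qquad X^*=(2\mathrm ip,\ 2\mathrm i\dot p,\ -2\wp-\wp_1)\quad(L).$$

Here $\wp$ is a Weierstrass function with periods $\omega_1,\omega_2$, and $\wp_1=\wp(\omega_1/2)$. The meromorphic function $p=\sqrt{\wp-\wp_1}$ has simple poles of residue $\pm1$ at the lattice points and satisfies $\ddot p=(2\wp+\wp_1)p$. Both choices solve (5).

We claim that for every nonzero solution of $\dot\xi=M\xi$, some branch of $\xi^x$ is singular at a pole of $X^*$.

For the Lorenz type, differentiate $X^*(t-t_0)$ with respect to $(t_0,\omega_1,\omega_2)$ in a direction $(\delta_0,\delta_1,\delta_2)$. This gives a solution $\xi$. At the pole $t_0+n_1\omega_1+n_2\omega_2$, the double-pole coefficient of $\xi^x$ is $\pm2\mathrm i(\delta_0+n_1\delta_1+n_2\delta_2)$. These coefficients all vanish only for the zero direction. The solutions so obtained therefore fill the three-dimensional solution space, and the claim follows.

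For the Rössler type, $\xi^y$ is constant, and $g=\xi^z/z$ satisfies

$$\dot g=\xi^x,\qquad \ddot g-2g/\sinh^2t=-\xi^y.$$

Suppose $\xi^x$, and hence $g$, has no singularity. The equation forces $g=O(t^2)$ at $t=0$. Its left side then vanishes at $t=0$, so $\xi^y=0$. Consequently $g=C_1\coth t+C_2(t\coth t-1)$. Regularity at $0$ and $\mathrm i\pi$ gives $C_1=C_2=0$, so $\xi=0$.

*Step 3: paths do not cancel.* Let $G_k(t,s)$ be the $x$-component of the solution of $\dot\xi=M_k\xi$ with $\xi(s)=(1,0,0)^T$. For both types,

$$G_k(t,s)=1-\tfrac12z_k(s)(t-s)^2+O\big((t-s)^3\big).$$

For a unit $j$ in layer $d\ge1$, fix a shortest path to some $o\in\mathcal O$. The impulse response of (6) from $\xi_j^x$ to $\xi_o^x$ is

$$\Gamma_j=\sum_{j\to k_{d-1}\to\cdots\to k_0=o}A_{k_0k_1}\cdots A_{k_{d-1}j}\;G_{k_0}*\cdots*G_{k_{d-1}},$$

where $(G*G')(t,s)=\int_s^tG(t,\tau)G'(\tau,s)\,d\tau$. Each path in the sum has one unit in each layer.

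For each of the $d$ units $k_0,\dots,k_{d-1}$ on the fixed path, choose two time offsets $t_k$ that give different values of $z_k(s)$. Form the alternating sum of $\Gamma_j$ over the $2^d$ choices. Every other path misses one of these units and cancels. The fixed path leaves a nonzero multiple of $(t-s)^{3d-1}$, plus higher-order terms. Hence $\Gamma_j$ is not identically zero as a function of $t$, $s$ and the offsets. We can write

$$\Gamma_j(t,s)=\chi_j(s)\frac{(t-s)^{n_j}}{n_j!}+\text{higher-order terms}.$$

Here $\chi_j(s)$ is a polynomial in the states $X_k(s)$ with $d_k<d$, and it is not identically zero as a function of $s$ and their offsets.

Now choose the offsets so that $0$ is not a pole, no two units share a pole, and each $\chi_j$ is nonzero at every pole of unit $j$. These are countably many conditions, each excluding a null set.

*Step 4: singularities reach the record.* Suppose $\xi\not\equiv0$ but all $\xi_o^x\equiv0$. Let $j$ have the largest layer among the units with $\xi_j\not\equiv0$. All units in this layer solve homogeneous equations. By Step 2, some branch of $\xi_j^x$ is singular at a pole $t_*$ of unit $j$. For $d_j=0$ this is already a contradiction.

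For $d_j\geq1$, take a small disc about $t_*$ that contains no other pole and no zero of $\chi_j$. Variation of constants from a point $t_b\ne t_*$ of the disc gives

$$0=\xi_o^x(t)=f(t)+\int_{t_b}^t\Gamma_j(t,s)\,\xi_j^x(s)\,ds,$$

with $f$ and $\Gamma_j$ holomorphic on the whole disc. Differentiating $n_j+1$ times and dividing by $\chi_j(t)$ yields a Volterra equation of the second kind for $\xi_j^x$, with holomorphic data. By Picard iteration, its unique solution is holomorphic on the disc. This contradicts the singularity at $t_*$. ∎

### 2.3 Two explanations of one record are polynomially related

How are two networks with the same record related? Following the state-transformation approach to identifiability [18], we construct a map between their states. The next lemma will show that this map has no poles. The exponents $-1,2,4$ in its proof are known from the single Lorenz system [19].

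**Lemma 3.** *Consider any network (1), (2) of $N$ units, each with a path to $\mathcal O$. Let*

$$\Phi(\tau,s)=\sum_{k\ge k_0}\Phi_k(s)\,\tau^{k/q}$$

*be a convergent family of solutions in the time $\tau$, with coefficients holomorphic on a connected open set of $s\in\mathbb C^{3N-1}$. Suppose that its Jacobian determinant in $(\tau,s)$ is not identically zero, and that the components $x_o$, $o\in\mathcal O$, contain no negative powers of $\tau$. Then no component contains negative powers.*

*Proof.* Fix $s$ at which the leading coefficients of the determinant and of all nonzero components do not vanish. Let $\operatorname{ord}f$ denote minus the lowest exponent in $f$. For any constant $C$, the series $\dot f+Cf$ has order $\operatorname{ord}f+1$ if $\operatorname{ord}f>0$, and order less than $1$ otherwise.

If $x_i$ is bounded, then $(y_i,z_i)$ solves a linear system with bounded coefficients and is bounded too. Suppose therefore that $p=\max_i\operatorname{ord}x_i>0$. Consider any unit with $p_i=\operatorname{ord}x_i>0$ and $p_i+1>p$. For such a unit, $\dot x_i$ has higher order than $u_i$.

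If it is a Rössler unit, then $\dot y-ay=x$ gives $p_i\ne1$ and $\operatorname{ord}y<p_i+1$. The $x$-equation gives $\operatorname{ord}z=p_i+1$. The $z$-equation then gives $p_i+2=2p_i+1$, a contradiction.

So it is a Lorenz unit. Its $x$-, $z$- and $y$-equations give in turn $\operatorname{ord}y=p_i+1$, $\operatorname{ord}z=2p_i$ and $p_i+2=3p_i$. Thus $p_i=1$.

Applying this to a unit of maximal order gives $p=1$. The argument then applies to every unit with $p_i>0$. Call these units *singular*, and let $m\ge1$ be their number. Matching leading coefficients gives

$$(x_j,y_j,z_j)\sim(\kappa_j\tau^{-1},\ -\kappa_j\tau^{-2},\ -2\tau^{-2}),\qquad\kappa_j^2=-4.$$

All other units are bounded. For each of them, the $x$-equation implies $\operatorname{ord}u_i<1$, that is,

$$\sum_{j\text{ singular}}A_{ij}\kappa_j=0.$$

A singular unit is hidden, so it has a link to another unit. This excludes $m=1$.

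The derivatives of $\Phi$ with respect to $s$ are $3N-1$ linearly independent solutions $\xi$ of the variational equation. Put $w_j=(\tau\xi_j^x,\tau^2\xi_j^y,\tau^2\xi_j^z)$ for singular units and $w_j=\xi_j$ otherwise. By the choice of $s$, these series have no negative powers. They satisfy

$$\tau\dot w=(\mathcal K+B(\tau))\,w,$$

where $B$ contains only positive powers and $\mathcal K$ is constant and block triangular. The diagonal blocks of $\mathcal K$ are zero for bounded units. For singular units they are

$$\begin{pmatrix}1&1&0\\2&2&-\kappa_j\\-\kappa_j&\kappa_j&2\end{pmatrix},$$

with eigenvalues $-1,2,4$.

The leading coefficient of a nonzero solution $w$ is an eigenvector of $\mathcal K$, and its eigenvalue is the leading exponent. Solutions without negative powers thus span at most $3N-m$ dimensions. This gives $3N-1\le3N-m$, contradicting $m\ge2$. ∎

*Proof of part 2, first half.* Primes now refer to the second network. Since $X(t)$ is generic, the field $\mathbb C(X(t))$ is isomorphic to $\mathbb C(X)$, with $d/dt$ corresponding to $D$. By Lemma 2, the record and its derivatives contain $3N$ algebraically independent functions. They also lie in $\mathbb C(X'(t))$, so $N'\ge N$.

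Let $N'=N$. Every unit of the second network has a path to $\mathcal O$, since otherwise a smaller network would produce the record. Counting transcendence degrees shows that the components of $X'(t)$ are algebraically independent, and that they are algebraic over $\mathbb C(X(t))$.

They therefore define a finite-valued algebraic map $X'=\Phi(X)$. Its branches are holomorphic outside a hypersurface $\{\Delta=0\}$, where $\Delta$ is a square-free polynomial. A derivation extends uniquely to an algebraic extension, so every branch sends solutions of the first network to solutions of the second. Every branch also satisfies $x_o'=x_o$ and, by algebraic independence, has a Jacobian determinant that is not identically zero.

By Lemma 1, no irreducible factor of $\Delta$ divides $D\Delta$. Hence $\Sigma=\{\Delta=D\Delta=0\}$ has complex codimension at least two. At every other point of $\{\Delta=0\}$, the hypersurface is smooth and transverse to the flow. There we choose local coordinates $(\tau,s)$ in which $D=\partial_\tau$ and the hypersurface is $\{\tau=0\}$.

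Being algebraic, each branch has finite ramification and at most power growth at $\tau=0$. It thus has an expansion of the form in Lemma 3. That lemma, applied to the second network, excludes negative powers. By uniqueness for differential equations, $\Phi(\tau,s)$ is then the time-$\tau$ flow of the second network from $\Phi(0,s)$. This is holomorphic in $(\tau,s)$.

So $\Phi$ continues analytically along every path in $\mathbb C^{3N}\setminus\Sigma$. This set is simply connected, so $\Phi$ is single-valued and hence rational. It has no poles outside a set of codimension two. Therefore $\Phi$ is a polynomial map.

### 2.4 Only the three symmetries remain

*Proof of part 2, second half.* Give all units the weights $(1,2,2)$. Then $D$ raises degrees by at most one, and its degree-raising part $D_*$ is the field (5). Regard the variables $x',y',z'$ of one unit of the second network as nonconstant polynomials in $X$.

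For a Rössler unit, $z'(x'-c')=Dz'-b'$ gives $\deg x'=1$. For a Lorenz unit, the $y$- and $z$-equations give

$$\deg x'+\deg z'\le\deg y'+1,\qquad\deg x'+\deg y'\le\deg z'+1.$$

Hence $\deg x'=1$ and $\deg y'=\deg z'$. In both cases $x'=\ell+\text{const}$, with $\ell=\sum_jC_jx_j\ne0$. In particular, all inputs $u'$ have degree at most one.

Next, $y'$ and $z'$ have degree at most two. For a Lorenz unit this follows from $y'=Dx'-u'$. For a Rössler unit, $y'+z'=u'-Dx'$ has degree two. If $\deg z'>2$, the highest parts of $y'$ and $z'$ would be opposite. But $D_*$ would annihilate the first and multiply the second by $\ell$, which is impossible.

Let $Y$ and $Z$ be the parts of $y'$ and $z'$ of degree two. The equations of motion give

$$Y+Z=-D_*\ell,\qquad D_*Y=0,\qquad D_*Z=\ell Z\qquad\text{(Rössler)},$$

$$Y=D_*\ell,\qquad D_*Y=-\ell Z,\qquad D_*Z=\ell Y\qquad\text{(Lorenz)}.$$

Either way, $D_*^2\ell=-\ell Z$. Since $D_*^2x_j=-x_jz_j$ for both types,

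$$\sum_jC_jx_jz_j=\ell Z.$$

Differentiating in $z_j$ shows that each $C_jx_j$ is a constant multiple of $\ell$. Thus $\ell=Cx_j$ and $Z=z_j$ for a single $j$. The equation for $D_*Z$ now shows that the unit has the same type as $j$. It also gives $C=1$ for the Rössler type and $C=\pm1$ for the Lorenz type. In both cases $Y=Cy_j$.

By algebraic independence, distinct units correspond to distinct $j$. Measured units correspond to themselves, with $x'_o=x_o$. After relabelling and reflections, each unit $i$ therefore satisfies

$$x'=x+e_i,\qquad y'=y+\mu+f_i,\qquad z'=z+\nu+g_i,$$

where $e_i,f_i,g_i$ are constants and $\mu,\nu$ are linear forms in $x_1,\dots,x_N$. Note that $D\mu$ contains $y_j$ with coefficient $\pm\mu_j$, and likewise for $D\nu$.

For a Rössler unit, the $z$- and $y$-equations read

$$b+z(x-c)+D\nu=b'+(z+\nu+g_i)(x+e_i-c'),$$

$$x+ay+D\mu=x+e_i+a'(y+\mu+f_i).$$

In the first, the coefficients of the $y_j$ give $\nu=0$. The remaining terms give $g_i=0$, $b'=b$ and $c'=c+e_i$. In the second, the coefficients of $y_j$ for $j\ne i$ and of $z_i$ give $\mu=0$. Then $a'=a$ and $e_i+af_i=0$.

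For a Lorenz unit, the terms of the $y$-equation that are quadratic in the $x_j$ give $\nu=0$. The $z$-equation becomes

$$xy-\beta z=(x+e_i)(y+\mu+f_i)-\beta'(z+g_i).$$

Hence $\mu=0$, $e_i=f_i=0$ and $\beta'=\beta$. Since $\beta\ne0$, also $g_i=0$. The $y$-equation then gives $r'=r$ and $\gamma'=\gamma$.

Finally, the $x$-equations give $A'=A$ and $f=Ae$. This is exactly a shift (4), and the theorem is proved. ∎

## 3 Performance for Different Observations

What does the theorem imply for standard models and for finite, imperfect data? We first apply it to the diffusive networks of [1], and then count sensors and samples.

### 3.1 Reconstruction of diffusively coupled networks

Let the coupling be $\sum_{j\ne i}J_{ij}(x_j-x_i)$, with $J_{ij}\ge0$.

For Rössler networks, $A_{ii}=-\sum_{j\neq i}J_{ij}\le0$. Condition (3) thus holds whenever $a_i,b_i>0$. The record determines $N$, $J$ and all $a_i,b_i$ up to relabelling. It also determines all $c_i$ and the hidden trajectories, unless (4) has a nonzero solution.

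The Lorenz equations with the usual parameters $\sigma,\rho,\beta$ take the form (2) after multiplying $y$ and $z$ by $\sigma$. This gives

$$r_i=\sigma_i\rho_i,\qquad\gamma_i=1,\qquad A_{ii}=-\sigma_i-\sum_{j\ne i}J_{ij}.$$

Condition (3) holds whenever $1<\beta_i<2\sigma_i$, which includes the whole parameter range used in [1]. A reflection that keeps all weights nonnegative must treat both ends of each link alike. Since every unit has a path to $\mathcal O$, such a reflection is trivial. Among networks with nonnegative weights, the record therefore determines $N$, $J$, all $\sigma_i,\rho_i,\beta_i$ and all trajectories, up to relabelling.

Part 1 of the theorem also justifies the direct method of [1] for these networks. Along a generic trajectory, the functions $x_j-x_i$, $j\ne i$, are linearly independent. Its least-squares problem thus has a unique solution for almost every choice of $N-1$ sampling times.

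### 3.2 Required sensors

Where must we measure? A strongly connected component with no outgoing links cannot influence any other unit, so it must contain a sensor. This necessary condition is familiar from [10]. Conversely, every unit has a path to such a component. By the theorem, one scalar sensor in each of them is also sufficient. In a strongly connected network, any single unit will do.

Symmetry of the graph is no obstacle. Consider a measured hub driven with equal weights by identical leaves. If the units were linear, only the sum of the leaves would be visible. For nondegenerate units (1), (2), a generic record reveals the number of leaves and the trajectory of each, up to the stated symmetries.

### 3.3 Required number of samples

How many values of the signal are needed? Once the types are fixed, a candidate with $N$ units is a vector $\theta$ of $M_0=N^2+6N$ numbers. These are the entries of $A$, the unit parameters and the initial state. The following dimension count adapts an argument of Sontag [20].

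**Corollary 1.** *Fix a network and a generic trajectory on $[0,T]$ as in the theorem, with any $T>0$. Let $M=M_0+1$. For almost every $(t_1,\dots,t_M)\in[0,T]^M$, the theorem's conclusion holds for every candidate with at most $N$ units that is defined on $[0,T]$ and matches the record at these times.*

*Proof.* There are finitely many choices of size and types, so fix one. The function

$$\psi(\theta,t)=\sum_{o\in\mathcal O}\big(x_o(t;\theta)-x_o(t)\big)^2$$

is analytic on an open set of $\theta$. Suppose $\psi(\theta,\cdot)$ vanishes at all $t_m$ but not identically. Then there are integers $k_m\ge0$ with

$$\partial_t^{k_m}\psi(\theta,t_m)=0\ne\partial_t^{k_m+1}\psi(\theta,t_m),\qquad m=1,\dots,M.$$

For fixed $(k_m)$, the implicit function theorem shows that these conditions define a manifold of points $(\theta,t_1,\dots,t_M)$ of dimension at most $M_0<M$. Its projection to the sampling times has measure zero. Outside the countable union of these projections, matching the samples implies matching the whole record. ∎

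For one sensor, this count is optimal up to one sample. With fewer than $M_0$ samples, the constant rank theorem gives a continuum of candidates with the same data through almost every $\theta$. The three symmetries account for only finitely many of them, since shifts are trivial for almost every $\theta$.

If in-degrees are known to be at most $k$, the same proof applies to each of the finitely many allowed graphs. Then $(k+7)N+1$ samples suffice.

### 3.4 Robustness: measurement errors

Does uniqueness survive imperfect data? Take sampling times as in Corollary 1. Let $\Theta$ be a compact set of candidates with at most $N$ units, defined on $[0,T]$ and containing the true one. Given measured values $s_{o,m}$, let $\hat\theta$ minimise

$$\sum_{o,m}\big(x_o(t_m;\theta)-s_{o,m}\big)^2$$

over $\Theta$.

**Corollary 2.** *There are $C,\zeta,\eta_0>0$ with the following property. If the vector of measurement errors has Euclidean norm at most $\eta\le\eta_0$, then $\hat\theta$ lies within distance $C\eta^{\zeta}$ of the true network and initial state, up to the three symmetries.*

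*Proof.* Put $\mathcal E(\theta)=\sum_m\psi(\theta,t_m)$. Comparing $\hat\theta$ with the true candidate gives $\mathcal E(\hat\theta)\le4\eta^2$. By Corollary 1, the zero set $\mathcal Z$ of $\mathcal E$ consists of symmetric copies of the true candidate.

For choices of size and types without zeros, $\mathcal E$ has a positive minimum on $\Theta$. These choices are excluded for small $\eta$. For the others, we use the Łojasiewicz inequality [21]: on a compact subset of its domain, a real analytic function $\mathcal E$ with nonempty zero set $\mathcal Z$ satisfies $\operatorname{dist}(\theta,\mathcal Z)^n\le C'|\mathcal E(\theta)|$ for some $n,C'>0$. The claim follows with $\zeta=2/n$. ∎

For small enough errors, thresholding the estimated weights at half the smallest true link strength thus returns the exact graph.

## 4 Conclusion

We have proved that one undriven scalar record determines a network of linearly coupled Rössler and Lorenz oscillators, and we have listed all remaining ambiguities. The number of units and their types need not be known. The record may be arbitrarily short, and the number of samples needed essentially equals the number of unknowns.

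For these models, the result removes the main requirement of the direct method [1] and its successors [2, 3, 5], namely access to every unit. In contrast to [8], the graph is unknown and may contain cycles, and nothing is driven or reset. In contrast to [9, 13], the theorem concerns fixed classical equations at every size and at all parameter values satisfying (3). It does not conflict with the report [11] that $y$-coupled Rössler networks need sensors at about half of their units. That work asks for observability at every state, whereas we exclude a null set.

The result has clear limits. It covers units (1), (2) with linear coupling through $x$, and not the general equations or the sinusoidal coupling considered in [1]. It treats measurement errors but not noise in the dynamics. The least-squares problem is nonconvex, and we give no efficient algorithm for it. The constants in Corollary 2 are not explicit and may be poor, since even state reconstruction in known networks can amplify errors strongly [12].

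Several questions follow. The passage to a polynomial map in Section 2.3 uses only Lemmas 1–3, so it applies to any polynomial network for which their conclusions can be verified. Nonlinear coupling is a natural next case. It would also be valuable to know how the required precision grows with the distance from the sensor, and how quickly additional sensors reduce it.
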